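\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{S^{\mathrm{gen}}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Gal}{Gal}

\title[Definable polygroupoids]{Definable polygroupoids and type amalgamation over all sets in stable theories}
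\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a stable theory with $(\le n)$-uniqueness, every failure of $(n+1)$-uniqueness is witnessed by a connected, locally finite $n$-ary polygroupoid which is first-order definable in the original language. The earlier witnesses of Goodrick, Kim and Kolesnikov either need a predicate for a Morley sequence, or are type-definable and exist only over independent tuples. We deduce that the uniqueness properties are equivalent to the eliminability of definable polygroupoids. We also deduce that every stable theory has a canonical stable expansion by algebraic sorts with $n$-amalgamation over all algebraically closed sets, for all $n$. This answers a question of Evans, Kirby and Zander.
\end{abstract}

\maketitle

\section*{Introduction and outline of results}

This paper shows that the obstructions to higher type amalgamation in a stable theory $T$ are first-order definable. Suppose that $T$ has $k$-uniqueness for all $k\le n$, but that $(n+1)$-uniqueness fails over an algebraically closed set $A$. Goodrick, Kim and Kolesnikov \cite[Theorem~3.3]{GKK2} witness this failure by an $n$-ary polygroupoid whose vertices form a Morley sequence, and which becomes definable once that sequence is named by a new predicate. Under the same hypotheses we remove the predicate. Our polygroupoid is definable over $A$ in the language of $T$, and it has finite nonempty fibers over all tuples of vertices, independent or not.

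A definable witness belongs to a definable family, and a whole family can be trivialized by one finite cover. In this way we obtain an expansion of $T$ with $n$-amalgamation for every $n$ over every algebraically closed set.

\subsection*{Background on type amalgamation}

The property of $n$-existence (or $n$-amalgamation) says that coherent types, prescribed for the algebraic closures of the proper subsets of an independent $n$-tuple, can be realized together. The property of $n$-uniqueness says that this can be done in only one way. A stable theory with elimination of imaginaries has $2$-uniqueness and $3$-existence. Hrushovski \cite{Hr} proved that it has $3$-uniqueness exactly when its definable connected groupoids with finite vertex groups are eliminable, and he asked for a continuation to higher dimensions.

Hrushovski also constructed an expansion by finite covers which has $n$-amalgamation for all $n$ \emph{over $\acl(\emptyset)$}. Evans, Kirby and Zander \cite{EKZ} gave a detailed construction, and pointed out that amalgamation over other sets does not follow. They asked whether every stable theory is fully embedded in a stable theory with $n$-amalgamation over all algebraically closed sets, for all $n$. They answered this under an assumption of ``separable forking,'' which covers theories of Lascar rank one. Zander \cite{Za} answered it for $\omega$-categorical $\omega$-stable theories. An expansion of this kind is also proposed as future work in \cite{GKK2}.

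\subsection*{Summary of results}

Section~1 collects what we need about amalgamation, and Section~2 describes polygroupoids in terms of cocycles.

Section~3 contains the main result, Theorem~\ref{main}. We first construct a continuous cocycle on the types of independent tuples. The key step, Proposition~\ref{extension}, extends it to all tuples by dropping the independence requirement one vertex at a time. After that, compactness gives definability. The construction needs uniqueness only for a single type (Theorem~\ref{local}).

In Section~4 we determine which definable polygroupoids are eliminable, and obtain an analogue of Hrushovski's equivalence in every dimension (Corollary~\ref{equivalence}).

In Section~5 we answer the question of Evans, Kirby and Zander for all stable theories (Theorem~\ref{expansion}). The expansion involves no choices. We do not claim that it is minimal.

\subsection*{Previously studied constructions}

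The closest earlier result is in \cite{GKK3}, where the polygroupoids of \cite{GKK2} are spread over all realizations of a type. These ``generic'' polygroupoids are type-definable, and their fibers over dependent tuples are empty. Theorem~\ref{local} has the same hypothesis as that construction. For $n=2$, definable witnesses go back to \cite{Hr}; see also \cite{GK}. Kamensky \cite{Ka} and Wang \cite{Wa} extend a different part of \cite{Hr}, the correspondence between groupoids and covers.

Several of our tools are borrowed. The group $\Gamma_n(p)$, its commutativity and the alternating law of Lemma~\ref{alternating} are due to Goodrick, Kim and Kolesnikov \cite{GKK2,GKK3}; we reprove them in the form we need. Lemma~\ref{acyclic}(2) is a version of cohomological descent for profinite hypercovers (compare \cite{De} and \cite[Lecture~III]{Sc}). Lemma~\ref{realization} is a definable case of the Duskin--Glenn passage from cocycles to higher torsors \cite{Gl}. The cones of Section~5 generalize Hrushovski's device of adjoining an object to a groupoid.

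\subsection*{Notation and conventions}

The theory $T=T^{eq}$ is complete and stable, with language $\cL$ and monster model $\C$. The sets $A$ and $B$ are small and algebraically closed, and $n\ge2$. Unlike \cite{GKK2}, we write $[k]=\{0,\dots,k\}$. Given tuples $a_i$ and a base set $B$, we put
\[
a_s=(a_i)_{i\in s},\qquad \ov a_s=\acl(Ba_s),\qquad \bd_B(a_s)=\dcl\Big(\bigcup_{t\subsetneq s}\acl(Ba_t)\Big).
\]
The letter $G$ denotes a finite abelian group, whose elements we identify with elements of $\dcl(\emptyset)$. To \emph{fix} a set means to fix it pointwise.

\section{The type amalgamation properties}

We use the definitions of \cite{Hr,GKK1,GKK3}, phrased in terms of types.

\begin{definition}
Let $J$ be a set of size $k$. An \emph{independent system} over $B$ indexed by $J$ is a family $(x_s)_{\emptyset\ne s\subseteq J}$ of possibly infinite tuples such that the \emph{vertices} $a_i=x_{\{i\}}$ are independent over $B$, and $\dcl(B,x_t:t\subseteq s)=\ov a_s$ for each $s$. Its \emph{faces} are the subsystems indexed by the sets $J\setminus\{i\}$.
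\begin{enumerate}
\item $T$ has \emph{$k$-existence over $B$} if, whenever types over $B$ of independent systems indexed by the sets $J\setminus\{i\}$ agree on their common variables, they are the types of the faces of an independent system indexed by $J$.
\item $T$ has \emph{$k$-uniqueness over $B$} if the types over $B$ of the faces of an independent system determine the type over $B$ of $(x_s)_{s\subsetneq J}$.
\end{enumerate}
If no base is mentioned, the property is required over every $B$. A type $p\in S(A)$ has $k$-existence or $k$-uniqueness if the property holds over every $B\supseteq A$ for systems whose vertices are interalgebraic over $B$ with realizations of $p|B$.
\end{definition}

Call a family of maps $\sigma_s\in\Aut(\ov a_s/B)$ \emph{coherent} if $\sigma_s$ extends $\sigma_t$ whenever $t\subseteq s$. By $k$-uniqueness, a coherent family indexed by the proper subsets of $J$ has elementary union.

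We will also use $k$-uniqueness over the closure of a vertex. Suppose that two systems on $k+1$ vertices have the same types on all faces containing the vertex $j$. Then an automorphism over $B$ makes them agree on all those faces simultaneously. To see this, first identify the two tuples $x_{\{j\}}$, and then apply $k$-uniqueness over $\ov a_{\{j\}}$ to the tuples $(x_s,x_{s\cup\{j\}})$.

\begin{fact}[\cite{Hr,GKK1,GKK3}]\label{existence}
If $T$ has $(\le n)$-uniqueness, then it has $(\le n+1)$-existence. The same holds for a type $p$.
\end{fact}

\begin{proof}
We prove $k$-existence by induction, the cases $k\le2$ being clear. Realize the faces containing the last vertex by $(k-1)$-existence over the closure of that vertex. By $(k-1)$-uniqueness, the proper part of the remaining face then has the prescribed type. So that face can be realized too.
\end{proof}

The next lemma is a form of the relative uniqueness of \cite{GKK1,GKK2}.

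\begin{lemma}\label{relative}
Let $(a_i)_{i\in J}$ be finitely many tuples independent over $B$. Assume that $T$ has $(\le n)$-uniqueness, or that the $a_i$ form a Morley sequence over $B$ in a type with $(\le n)$-uniqueness.
\begin{enumerate}
\item If $1\le|s|\le n-1$, every $\sigma\in\Aut(\ov a_s/\bd_B(a_s))$ extends to an automorphism of $\C$ which fixes $\ov a_t$ for all $t\not\supseteq s$.
\item Every coherent family of maps $\sigma_s\in\Aut(\ov a_s/Ba_s)$, indexed by the $s\subseteq J$ with $|s|\le n-1$, has elementary union.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We move the $a_j$ with $j\notin s$ into the base one at a time. Suppose that $\sigma$ has been extended to $\acl(B'a_s)$ so as to fix $\bd_{B'}(a_s)$, and let $a_j$ be the next tuple. By $(|s|+1)$-uniqueness over $B'$, the union of $\sigma$ with the identity on $\bd_{B'a_j}(a_s)$ is elementary. Extend this union to $\acl(B'a_ja_s)$ and continue.

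(2) Suppose that an automorphism $\tau$ extends $\sigma_s$ for all $|s|<j$, where $j\le n-1$. For $|s|=j$ the map $\tau^{-1}\sigma_s$ fixes $\bd_B(a_s)$. By (1) it extends to some $\tau_s$ which fixes every other $\ov a_t$ with $|t|\le j$. The product of $\tau$ and all the $\tau_s$ extends $\sigma_s$ for all $|s|\le j$.
\end{proof}

\begin{lemma}\label{inflation}
Suppose that $T$ has $(\le n)$-uniqueness. Let $b_0,\dots,b_{n-1}$ be independent over $A$, and let $a_i\in\acl(Ab_i)$. Then every $\sigma\in\Aut(\ov a_{[n-1]}/\bd_A(a_{[n-1]}))$ extends to an automorphism fixing $\bd_A(b_{[n-1]})$.
\end{lemma}

\begin{proof}
It suffices to replace one $a_i$ by $b_i$, say for $i=0$. The tuples $a_1,\dots,a_{n-1},b_0$ are independent over $\acl(Aa_0)$. By Lemma~\ref{relative}(1) over this base, $\sigma$ has an extension which fixes $\bd_{Ab_0}(a_1,\dots,a_{n-1})$. It also fixes $\acl(Aa_1\dots a_{n-1})$, since $\sigma$ does.
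\end{proof}

\begin{definition}\label{Zdef}
Let $a_0,\dots,a_n$ be a Morley sequence in $p\in S(A)$. Put
\[
Z(p)=\Aut(\ov a_{[n-1]}/\bd_A(a_{[n-1]})).
\]
Let $Z_0(p)$ be the subgroup of those elements which extend to an automorphism fixing $\ov a_{[n]\setminus\{i\}}$ for all $i<n$.
\end{definition}

\begin{lemma}\label{morley}
If $T$ has $(\le n)$-uniqueness but not $(n+1)$-uniqueness over $A$, then $Z_0(p)\ne Z(p)$ for the type $p\in S(A)$ of some finite tuple.
\end{lemma}

\begin{proof}
Let the systems $x$ and $x'$, indexed by $[n]$, witness the failure. By $n$-uniqueness over the closure of the last vertex, we may assume that $x_s=x'_s$ for every proper subset $s\ne[n-1]$. Let $b_0,\dots,b_n$ be the vertices. Then $x_{[n-1]}\mapsto x'_{[n-1]}$ induces a map $\sigma\in\Aut(\ov b_{[n-1]}/\bd_A(b_{[n-1]}))$. The union of $\sigma$ with the identity on the sets $\ov b_{[n]\setminus\{i\}}$, $i<n$, is not elementary. One formula witnesses this, so we may shrink the $b_i$ to finite tuples and restrict $\sigma$.

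Let $p=\tp(b_0\dots b_n/A)$. By stationarity there is a Morley sequence $a_0,\dots,a_n$ in $p$ such that $b_i$ is the $i$th block of $a_i$. By Lemma~\ref{inflation}, $\sigma$ extends to an element of $Z(p)$, and this element cannot lie in $Z_0(p)$.
\end{proof}

\section{$n$-ary polygroupoids and cocycles}

\begin{definition}
A \emph{complex} $X$ is a finite or infinite sequence of sets $X_{-1},X_0,X_1,\dots$ with maps $d_i:X_k\to X_{k-1}$, $0\le i\le k$, such that $d_id_j=d_{j-1}d_i$ for $i<j$. Unless we say otherwise, $X_{-1}$ is a point. A \emph{simplex} $x\in X_k$ has a face $x|s$ for each $s\subseteq[k]$, and its faces in $X_0$ are its \emph{vertices}.

For $k\ge1$, let $\Bd_kX$ be the set of \emph{compatible} tuples $(x_0,\dots,x_k)$ from $X_{k-1}$, that is, those with $d_ix_j=d_{j-1}x_i$ for $i<j$. Let $\Bd_0X=X_{-1}$. The \emph{boundary} of $x\in X_k$ is $dx=(d_0x,\dots,d_kx)\in\Bd_kX$.

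We call $X$ \emph{full up to degree $N$} if $d:X_k\to\Bd_kX$ is onto for $0\le k\le N$, and \emph{full} if this holds in all its degrees. We call $X$ \emph{locally finite} if $d$ has finite fibers for $k\ge1$. If $X$ ends in degree $N$, then $X^+$ is its continuation by $X^+_k=\Bd_kX^+$ for $k>N$.
\end{definition}

If $X$ is full up to degree $N$, then a map into $X$ from a subcomplex of a finite ordered simplicial complex of dimension at most $N$ extends to the whole, one simplex at a time. We use this without further comment.

A \emph{$k$-cochain} is a function $c:X_k\to G$, and its coboundary is $\delta c=\sum_i(-1)^ic\circ d_i$. The only coboundary in degree $-1$ is $0$.

\begin{lemma}\label{acyclic}
Let $X$ be full up to degree $N$, with $X_{-1}$ arbitrary, and let $-1\le k<N$.
\begin{enumerate}
\item Every $k$-cocycle on $X$ is a coboundary.
\item If the $X_j$ are Stone spaces and the $d_i$ are continuous, then every continuous $k$-cocycle is the coboundary of a continuous cochain.
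\end{enumerate}
\end{lemma}

\begin{proof}
(1) By fullness we can recursively choose maps $h:X_j\to X_{j+1}$, for $-1\le j<N$, with $d_0hx=x$ and $d_{i+1}hx=hd_ix$. For a cocycle $c$, the equation $\delta c(hx)=0$ says that $c=\delta(c\circ h)$, or that $c=0$ if $k=-1$.

(2) We reduce to a finite complex. Let $\Omega_j=\prod_{s\subseteq[j]}X_{|s|-1}$, with coordinate projections as face maps. The map $x\mapsto(x|s)_s$ embeds $X$ as a closed subcomplex of $\Omega$. Extend the cocycle $c$ to $\Omega_k$ as a function of the coordinate $s=[k]$. Let $O_{k+1}\supseteq X_{k+1}$ be the clopen subset of $\Omega_{k+1}$ on which $\delta c=0$.

Suppose that $j\ge1$ and that a clopen set $O_j\supseteq X_j$ is given. The map $d:\Omega_j\to\Bd_j\Omega$ forgets one coordinate, so $dO_j$ is open. It contains $\Bd_jX$ by fullness. By compactness there is a clopen set $O_{j-1}\supseteq X_{j-1}$ such that every compatible tuple from $O_{j-1}$ lies in $dO_j$. Continue down to $O_0$, and put $O_{-1}=X_{-1}=dO_0$.

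Let $O'$ consist of the simplices of $\Omega$ of degree at most $k+1$ which lie, with all their faces, in the sets $O_j$. This is a full complex containing $X$ in these degrees, and $c$ is a cocycle on it. The sets $O_j$ and the function $c$ depend only on finite quotients of the factors $X_i$. Hence $O'$ is the preimage of a finite full complex, on which $c$ is a cocycle. Apply (1) there and pull back to $X$.
\end{proof}

\begin{definition}\label{polygroupoid}
An \emph{$n$-ary $G$-polygroupoid} $\cH=(X,\eps)$ consists of a full complex $X$ ending in degree $n-1$, an action of $G$ on $X_{n-1}$ which is free and transitive on each fiber of $d$, and a function $\eps:\Bd_nX\to G$, such that:
\begin{enumerate}
\item[(P1)] $\eps(f_0+g_0,\dots,f_n+g_n)=\eps(f_0,\dots,f_n)+\sum_i(-1)^ig_i$ for all $g_i\in G$;
\item[(P2)] $\eps$ is a cocycle on $X^+$.
\end{enumerate}
We write $Q=\eps^{-1}(0)$. We call $\cH$ \emph{locally finite} if $X$ is, and \emph{$A$-definable} if the sets $X_k$, the face maps, the action and $\eps$ are definable over $A$ in the language $\cL$.
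\end{definition}

\begin{remark}\label{comparison}
For $n=2$ this is a connected groupoid with vertex groups $G$, and $Q$ is the graph of composition. In general, let $P_k$ be the set of simplices in $X_{k-1}$ with pairwise distinct vertices. Then $(P_1,\dots,P_n,Q)$, with the face maps as projections, is a connected $n$-ary polygroupoid with a regular action of $G$ in the sense of \cite{GKK2}, up to indexing. Indeed, fullness and (P1) give connectedness, unique horn filling and regularity, and (P2) gives associativity. This structure is $A$-definable whenever $\cH$ is.
\end{remark}

\begin{lemma}\label{realization}
Let $V$ be an $A$-definable locally finite complex which is full up to degree $n+1$, and let $c$ be an $A$-definable $n$-cocycle on $V$. Then there is an $A$-definable locally finite $n$-ary $G$-polygroupoid $(X,\eps)$ with $X_k=V_k$ for $k\le n-2$, together with an $A$-definable, boundary-preserving map $v\mapsto[v]$ from $V_{n-1}$ to $X_{n-1}$, such that
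\[
\eps([d_0w],\dots,[d_nw])=c(w)\quad\text{for all }w\in V_n.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{acyclic}(1), $c=\delta\beta$ for some function $\beta$, which need not be definable. On $V_{n-1}\times G$, put $(v,g)\sim(v',g')$ if $dv=dv'$ and $\beta(v)+g=\beta(v')+g'$. This relation is $A$-definable. Indeed, if $dv=dv'$, there are $w,w'\in V_n$ with $d_0w=v$, $d_0w'=v'$ and $d_iw=d_iw'$ for $i>0$. For any such pair, $\beta(v)-\beta(v')=c(w)-c(w')$.

Let $X_{n-1}$ be the quotient, with $G$ acting on the second coordinate, and let $[v]=[v,0]$. Define
\[
\eps([v_0,g_0],\dots,[v_n,g_n])=\sum_i(-1)^i(\beta(v_i)+g_i).
\]
This is well defined and satisfies (P1). It is a coboundary, so it satisfies (P2). It is $A$-definable because it equals $c(w)+\sum_i(-1)^ig_i$ for any $w$ with $dw=(v_0,\dots,v_n)$.
\end{proof}

For the rest of this section, $\cH=(X,\eps)$ is an $A$-definable locally finite $n$-ary $G$-polygroupoid. Every simplex is then algebraic over $A$ and its vertices. Let $f\in X_{n-1}$ have vertices $a_0,\dots,a_{n-1}$. An automorphism fixing $\bd_A(a_{[n-1]})$ fixes $df$, so it moves $f$ by an element of $G$. These elements form a subgroup
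\[
G_A(f)=\{\sigma f-f:\sigma\in\Aut(\C/\bd_A(a_{[n-1]}))\}\le G.
\]

\begin{lemma}\label{prism}
Let $f,f'\in X_{n-1}$ have vertices $(a_i)$ and $(b_i)$. If $\sigma$ fixes $\bd_A(a_0b_0,\dots,a_{n-1}b_{n-1})$, then $\sigma f-f=\sigma f'-f'$.
\end{lemma}

\begin{proof}
Map the standard triangulation of $\Delta^{n-1}\times\Delta^1$ into $X^+$ so that its ends go to $f$ and $f'$. Its $n$-simplices go to simplices $w_j$, $j<n$, with vertices $a_0,\dots,a_j,b_j,\dots,b_{n-1}$. There are $f_0=f',f_1,\dots,f_n=f$ with $d_jw_j=f_j$ and $d_{j+1}w_j=f_{j+1}$. Every other face of $w_j$ omits some index $i$ altogether, as does every proper face of an $f_j$. So $\sigma$ fixes these faces. Now $\eps(\sigma w_j)=\eps(w_j)$ and (P1) give $\sigma f_j-f_j=\sigma f_{j+1}-f_{j+1}$.
\end{proof}

\begin{proposition}\label{galois}
Suppose that $T$ has $(\le n)$-uniqueness. Then $G_A(f)$ is the same group for all $f\in X_{n-1}$ whose vertices are independent over $A$. We denote it by $\Gal_A(\cH)$. If $T$ has $(n+1)$-uniqueness over $A$, then $\Gal_A(\cH)=0$.
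\end{proposition}

\begin{proof}
Let $f$ and $f'$ have independent vertices $(a_i)$ and $(b_i)$. Conjugating $f'$ over $A$ does not change $G_A(f')$, so we may assume that all $2n$ vertices are independent. Let $\sigma$ fix $\bd_A(a_{[n-1]})$. By Lemma~\ref{inflation} we may assume, without changing $\sigma f$, that $\sigma$ fixes $\bd_A(a_0b_0,\dots,a_{n-1}b_{n-1})$. Then $\sigma f-f\in G_A(f')$ by Lemma~\ref{prism}. By symmetry the groups are equal.

For the last statement, choose a further independent vertex $a_n$ and a compatible tuple $(f_0,\dots,f_{n-1},f)$ with vertices $a_0,\dots,a_n$. By $(n+1)$-uniqueness, the restriction of $\sigma$ to $\ov a_{[n-1]}$ extends to an automorphism fixing $f_0,\dots,f_{n-1}$. This automorphism preserves $\eps$, so it fixes $f$ by (P1).
\end{proof}

\section{Failure of $(n+1)$-uniqueness implies definability of an $n$-ary polygroupoid}

We can now state the main theorem.

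\begin{theorem}\label{main}
Let $T$ be stable with $(\le n)$-uniqueness, where $n\ge2$, and let $A=\acl(A)$. Then $T$ fails $(n+1)$-uniqueness over $A$ if and only if there are a prime $\ell$ and an $n$-ary $\Z/\ell\Z$-polygroupoid $\cH=(X,\eps)$ such that:
\begin{enumerate}
\item $\cH$ is definable over $A$ in the language of $T$;
\item $\cH$ is locally finite;
\item whenever $f,f'\in X_{n-1}$ have the same boundary and their vertices $a_0,\dots,a_{n-1}$ are independent over $A$, some automorphism fixing $\bd_A(a_0,\dots,a_{n-1})$ sends $f$ to $f'$.
\end{enumerate}
\end{theorem}

Condition (3) says that $\Gal_A(\cH)=\Z/\ell\Z$. Restricting $\cH$ to a Morley sequence in $X_0$ and applying Remark~\ref{comparison} gives back \cite[Theorem~3.3]{GKK2}.

We deduce Theorem~\ref{main} from a statement about one type. Lemma~\ref{alternating} will show that $\Gamma_n(p)=Z(p)/Z_0(p)$ is a profinite abelian group; it is the group of that name in \cite{GKK3}.

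\begin{theorem}\label{local}
Let $p\in S(A)$ be the type of a finite tuple, and suppose that $p$ has $(\le n)$-uniqueness. Let $G$ be a finite continuous quotient of $\Gamma_n(p)$. Then there are an $A$-definable locally finite $n$-ary $G$-polygroupoid $(X,\eps)$, an $A$-definable set $D\in p$, and an $A$-definable finite-to-one surjection $X_0\to D$, such that $G_A(f)=G$ whenever the vertices of $f\in X_{n-1}$ lie over a Morley sequence in $p$.
\end{theorem}

\textbf{Until the proof of Theorem~\ref{local} is complete, $p\in S(A)$ is the type of a finite tuple and has $(\le n)$-uniqueness.}

\subsection{Frames}

Let $\mathcal R_k$ be the set of $A$-definable relations $R(x_0,\dots,x_k;y)$, with each $x_i$ in the sort of $p$, such that $R(a;\C)$ is finite and nonempty for \emph{every} $a$. A \emph{frame} on $a=(a_0,\dots,a_k)$ is a tuple $e=(e_R)_{R\in\mathcal R_k}$ such that $R(a;e_R)$ holds for all $R$.

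Consider an $A$-definable family of finite, possibly empty, sets indexed by the tuples $a$. Their sizes are bounded, so their enumerations lie in one imaginary sort and form a relation in $\mathcal R_k$. Thus a fixed coordinate of a frame on $a$ enumerates the set indexed by $a$. In particular $\dcl(Aae)=\acl(Aa)$.

Let $U_k$ be the set of families
\[
u=\big((a_i)_{i\le k},\ (e_s)_{\emptyset\ne s\subseteq[k]}\big)
\]
in which each $a_i$ realizes $p$ and $e_s$ is a frame on $a_s$. We call the $a_i$ the \emph{points} of $u$. They need not be independent or distinct, and there is no condition relating different frames. With restriction as face maps, $U$ is a full complex.

Let $S_k$ be the Stone space of types over $A$ of elements of $U_k$. A continuous cochain on the complex $S$ is the restriction to $U$ of an $A$-definable function of finitely many coordinates.

For $m\ge0$, let $S_k^{(m)}\subseteq S_k$ be given by the conditions
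\[
a_j\models p|\acl(Aa_0\dots a_{j-1})\qquad\text{for all } m\le j\le k.
\]
Since $p$ is stationary, these conditions are closed. They are preserved by face maps. So we have an increasing chain of closed subcomplexes $S^{(m)}$, with $S^{(m)}_k=S_k$ for $k<m$. The complex $\Sg=S^{(0)}=S^{(1)}$ consists of the types of simplices with independent points.

\subsection{A cocycle on independent tuples}

Skolemize $T_A$. By Ramsey's theorem and compactness, choose a Morley sequence $(a_i)_{i<\omega}$ in $p$ which is indiscernible in the Skolemization. An increasing injection $\iota:[j]\to[k]$ induces an elementary map of Skolem hulls. This restricts to an $A$-elementary bijection $\iota_*:\ov a_{[j]}\to\ov a_{\iota[j]}$ with $\iota_*a_i=a_{\iota(i)}$, and $(\iota\iota')_*=\iota_*\iota'_*$. The Skolem functions play no further role.

Let $\cG_k=\Aut(\ov a_{[k]}/Aa_{[k]})$. For $\tau\in\cG_k$ and $s=\iota[j]$, put $\tau|s=\iota_*^{-1}\tau\iota_*\in\cG_j$. This makes $\cG$ a complex of profinite groups. The kernel of $d$ on $\cG_{n-1}$ is $Z=Z(p)$. By Lemma~\ref{relative}(2), $\cG$ is full up to degree $n-1$.

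\begin{lemma}\label{alternating}
There is a continuous homomorphism $\phi$ from $Z$ onto a profinite abelian group, with kernel $Z_0(p)$, such that for all $g_0,\dots,g_n\in Z$,
\[
(g_0,\dots,g_n)\in d\cG_n\iff\sum_i(-1)^i\phi(g_i)=0.
\]
\end{lemma}

\begin{proof}
Let $K=d\cG_n\cap Z^{n+1}$, a closed subgroup of $Z^{n+1}$. Let $i\ne j$ be in $[n]$ and let $g\in Z$. Transport $g$ to $\ov a_{[n]\setminus\{i\}}$. By Lemma~\ref{relative}(1) over $\acl(Aa_j)$, it extends to some $\tau\in\cG_n$ with $d_l\tau=1$ for $l\ne i,j$. Each proper face of $[n]\setminus\{j\}$ lies in some $[n]\setminus\{l\}$ with $l\neq i,j$, or is a proper face of $[n]\setminus\{i\}$. So $d_j\tau\in Z$. Thus $K$ has an element with $g$ in position $i$ and $1$ outside positions $i$ and $j$.

As $n\ge2$, we can do this for $g,h\in Z$ with the same $i$ and two different $j$. The commutator has $[g,h]$ in position $i$ and $1$ elsewhere. Hence $K$ contains the commutator subgroup of $Z^{n+1}$, and $\Gamma=Z^{n+1}/K$ is a profinite abelian group. Let $\phi_i:Z\to\Gamma$ be induced by the $i$th coordinate inclusion.

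We claim that $\phi_{i+1}=-\phi_i$ for $0\le i<n$. Let $t=[n+1]\setminus\{i,i+1,i+2\}$, a set of size $n-1$. Transport a given $y\in Z$ to $\ov a_{t\cup\{i+1\}}$. By Lemma~\ref{relative}(1) over $\acl(Aa_{i+1})$, it extends to some $\tau\in\cG_{n+1}$ which fixes $\ov a_s$ whenever $s\not\supseteq t$. Also $\tau$ fixes $\ov a_t$, since $y\in Z$. So $x=\tau|(t\cup\{i+2\})$ and $z=\tau|(t\cup\{i\})$ lie in $Z$. The boundaries of $d_i\tau$, $d_{i+1}\tau$ and $d_{i+2}\tau$ lie in $K$, and they give
\[
\phi_i(x)+\phi_{i+1}(y)=0,\qquad \phi_i(x)+\phi_{i+1}(z)=0,\qquad \phi_i(y)+\phi_{i+1}(z)=0.
\]
Therefore $\phi_i(y)+\phi_{i+1}(y)=0$, as claimed.

Now take $\phi=\phi_0$. It is onto, and the displayed equivalence holds. Its kernel equals that of $\phi_n$, which is $Z_0(p)$ by definition.
\end{proof}

\begin{fact}[{\cite[Section~5.6]{RZ}}]\label{section}
If a profinite group $H$ acts freely and continuously on a Stone space $Y$, there is a closed $\Sigma\subseteq Y$ such that the action map $H\times\Sigma\to Y$ is a homeomorphism. In particular, a continuous surjective homomorphism of profinite groups has a continuous set-theoretic section.
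\end{fact}

Let $\cU_k$ be the Stone space of those $u\in U_k$ whose points are $a_0,\dots,a_k$. We make $\cU$ a complex by transporting faces back along the maps $\iota_*$. The group $\cG_k$ acts continuously on $\cU_k$, compatibly with faces. The action is free, because a frame generates $\ov a_{[k]}$. By stationarity, taking types identifies $\cG_k\backslash\cU_k$ with $\Sg_k$. So continuous cochains on $\Sg$ are the same as continuous $\cG$-invariant cochains on $\cU$.

For $u\in\cU_n$ and $\sigma\in Z$, let $u^\sigma$ be obtained by applying $\sigma$ to the frame $e_{[n-1]}$ alone. Then $d_nu^\sigma=\sigma d_nu$, and $d_iu^\sigma=d_iu$ for $i<n$.

\begin{proposition}\label{generic}
Let $\chi:Z\to G$ be a continuous homomorphism which vanishes on $Z_0(p)$. There are a continuous $n$-cocycle $c$ on $\Sg$ and some $u\in\cU_n$ such that
\[
c(u^\sigma)-c(u)=(-1)^n\chi(\sigma)\quad\text{for all }\sigma\in Z.
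\]
\end{proposition}

\begin{proof}
We first construct continuous equivariant maps $r:\cU_k\to\cG_k$, for $k\le n-1$, which commute with faces. Suppose that $r$ is defined in degrees below $k$. By Fact~\ref{section}, choose a continuous section $\lambda$ of $d:\cG_k\to\Bd_k\cG$ and write $\cU_k\cong\cG_k\times\Sigma$. For $\tau\in\cG_k$ and $u\in\Sigma$, put
\[
r(\tau u)=\tau\cdot\lambda(rd_0u,\dots,rd_ku).
\]
Then $d_ir(\tau u)=d_i\tau\cdot r(d_iu)=rd_i(\tau u)$, as required.

For $k\ge n$, call $u\in\cU_k$ \emph{normal} if $r(u|s)=1$ for all $s$ of size $n-1$. This is a closed condition. For any $u$, the maps $r(u|s)$ with $|s|\le n-1$, transported to $\ov a_s$, form a coherent family. By Lemma~\ref{relative}(2) they extend to some $\tau\in\cG_k$, and then $\tau^{-1}u$ is normal. So every orbit has a normal element.

If $u\in\cU_n$ is normal, then each $r(d_iu)$ lies in $Z$, and we put
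\[
c(u)=\sum_i(-1)^i\chi(r(d_iu)).
\]
If $\tau u$ is also normal, then $d\tau\in Z^{n+1}$, so $c(\tau u)=c(u)$ by Lemma~\ref{alternating}. Thus $c$ defines a function on $\Sg_n$. Its level sets are continuous images of compact sets, so it is continuous.

If $w\in\cU_{n+1}$ is normal, then so are its faces. Each term $\chi(r(w|s))$ with $|s|=n$ occurs twice in $\delta c(w)$, with opposite signs. So $c$ is a cocycle. Finally, if $u\in\cU_n$ is normal, then $u^\sigma$ is normal and $r(d_nu^\sigma)=\sigma\,r(d_nu)$. This gives the required formula.
\end{proof}

\subsection{Extending the cocycle to all tuples}

For $m\ge-1$ define a complex $L^m$ by
\[
L^m_j=S^{(m+1)}_{m+1+j}\qquad(j\ge-1),
\]
with face maps $d_{m+1},\dots,d_{m+1+j}$. An element of $L^m_j$ describes an arbitrary $m$-simplex followed by $j+1$ points which are independent over it. Its faces delete only the latter points. We have $L^m_{-1}=S_m$ and $L^{-1}=\Sg$.

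\begin{lemma}\label{link}
Each $L^m$ is full up to degree $n$.
\end{lemma}

\begin{proof}
Let $0\le j\le n$, and take an element of $\Bd_jL^m$. It lies over one type in $S_m$. Realize that type by $u$, and let $B=\dcl(Au)$, which is algebraically closed. If $j=0$, adjoin a realization of $p|B$ and choose frames.

Otherwise we have $j+1$ compatible types over $B$. Name the new points $b_0,\dots,b_j$. For nonempty $t\subseteq[j]$, let $x_t$ list the frames on those faces whose new points are exactly $b_t$, and include $b_i$ in $x_{\{i\}}$. Our types are then types of independent systems over $B$ indexed by the sets $[j]\setminus\{i\}$. The $b_i$ realize $p|B$, and $j+1\le n+1$. By Fact~\ref{existence}, the types have a common realization with $b_0,\dots,b_j$ independent over $B$. Choose the remaining frames arbitrarily.
\end{proof}

\begin{proposition}\label{extension}
Every continuous $n$-cocycle on $\Sg$ extends to a continuous $n$-cocycle on $S$. If a continuous $n$-cocycle on $S$ is a continuous coboundary on $\Sg$, then it is a continuous coboundary on $S$.
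\end{proposition}

\begin{proof}
All cochains in this proof are continuous. Recall that a continuous $G$-valued function on a closed subset of a Stone space extends continuously to the whole space.

Fix $m\ge1$. Let $R^k$ be the group of $k$-cochains on $S^{(m+1)}$ which vanish on $S^{(m)}$. We claim that the cochain complex $R$ is exact in degrees $k\le m+n$.

For $k<m$ we have $R^k=0$. Write the other degrees as $k=m+1+j$ with $j\ge-1$, so that $S_k^{(m+1)}=L^m_j$. The subset $S^{(m)}_k$ is defined by one more condition, namely that the point in position $m$ is independent from the earlier ones. So it equals $L'_j$, where $L'$ is the part of $L^m$ lying over the closed set $S^{(m)}_m\subseteq L^m_{-1}$. By Lemma~\ref{link}, both $L^m$ and $L'$ are full up to degree $n$.

If $i\le m$, then $d_i$ maps $S^{(m+1)}$ into $S^{(m)}$, since it moves the later points down by one position. So these face maps contribute nothing to the coboundary of an element of $R$. Up to a shift and a sign, $R$ is therefore the complex of cochains on $L^m$ which vanish on $L'$.

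Let $f$ be a $j$-cocycle in this complex, with $j\le n-1$. By Lemma~\ref{acyclic}(2), $f=\delta g$ on $L^m$. The restriction of $g$ to $L'$ is a cocycle, so it is $\delta h$ for some $h$ on $L'$. Extend $h$ to $L^m$. Then $g-\delta h$ vanishes on $L'$ and has coboundary $f$. (Cochains of degree below $-1$ are zero.) This proves the claim.

Since $m\ge1$, the claim applies in degrees $n$ and $n+1$. Given an $n$-cocycle on $S^{(m)}$, extend it to a cochain $c$ on $S^{(m+1)}$. Then $\delta c$ is a cocycle in $R^{n+1}$, so $\delta c=\delta e$ for some $e\in R^n$. Hence $c-e$ is a cocycle extending the given one.

Similarly, suppose that an $n$-cocycle $c$ on $S^{(m+1)}$ equals $\delta\beta$ on $S^{(m)}$. Extend $\beta$ to $S^{(m+1)}$. Then $c-\delta\beta$ is a cocycle in $R^n$, hence a coboundary.

Apply these two steps for $m=1,\dots,n+1$. As $S^{(n+2)}$ agrees with $S$ in degrees at most $n+1$, the proposition follows.
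\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\chi:Z\to G$ be the quotient map. Take $c$ and $u$ from Proposition~\ref{generic}, and extend $c$ to $S$ by Proposition~\ref{extension}. Then $c$ is given by an $A$-definable function of the points and finitely many coordinates of the frames. For each $k\le n+1$, retain a finite subset of $\mathcal R_k$ which includes all the coordinates that are used.

For an $A$-definable set $D\in p$, define a complex $V^D$ in degrees at most $n+1$ as we defined $U$, but with points in $D$ and with only the retained coordinates of the frames. It is $A$-definable, full and locally finite.

The statement that $\delta c=0$ for every choice of the retained coordinates is a first-order condition on $n+2$ points. It holds for \emph{all} $(n+2)$-tuples of realizations of $p$. By compactness it holds on $D^{n+2}$ for some $D\in p$. Lemma~\ref{realization}, applied to $V^D$ and $c$, gives an $A$-definable locally finite polygroupoid $(X,\eps)$. The set $X_0=V^D_0$ maps onto $D$ with finite fibers.

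Project $u$ to $V^D$, and let $f=[d_nu]$. For $\sigma\in Z$ we have $\sigma f=[d_nu^\sigma]$, and the other faces of $u$ and $u^\sigma$ agree. By (P1),
\[
(-1)^n(\sigma f-f)=c(u^\sigma)-c(u)=(-1)^n\chi(\sigma).
\]
So $G_A(f)=G$. Now let the vertices of $f'$ lie over any Morley sequence in $p$. After conjugating over $A$, they lie over $a_0,\dots,a_{n-1}$, so they are interalgebraic with the corresponding vertices of $f$. Lemma~\ref{prism} gives $G_A(f')=G_A(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $(n+1)$-uniqueness fails over $A$. By Lemmas~\ref{morley} and~\ref{alternating}, some $\Gamma_n(p)$ is a nontrivial profinite abelian group. It therefore has a continuous quotient $\Z/\ell\Z$. Theorem~\ref{local} gives $\cH$ satisfying (1) and (2), and Proposition~\ref{galois} gives (3) for all independent tuples of vertices. The converse is the last statement of Proposition~\ref{galois}.
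\end{proof}

\section{Eliminability of polygroupoids}

\begin{definition}
An $A$-definable locally finite $n$-ary polygroupoid $(X,\eps)$ is \emph{eliminable over $A$} if there are an $A$-definable, full, locally finite complex $V$ ending in degree $n-1$, and an $A$-definable map of complexes $\rho:V\to X$ which sends all of $\Bd_nV$ into $Q$.
\end{definition}

For $n=2$ this asks for a nonempty definable family of objects joined by a definable commuting system of arrows. This is the usual way in which a groupoid collapses to a group.

\begin{theorem}\label{elimination}
Suppose that $T$ has $(\le n)$-uniqueness, and let $\cH=(X,\eps)$ be an $A$-definable locally finite $n$-ary $G$-polygroupoid. Then $\cH$ is eliminable over $A$ if and only if $\Gal_A(\cH)=0$.
\end{theorem}

\begin{proof}
Suppose that $\rho:V\to X$ eliminates $\cH$. Two elements of $V_{n-1}$ with the same boundary can be completed to compatible tuples which agree in all other entries. By (P1) they have the same image. Thus $\rho v\in\dcl(A,dv)$ for $v\in V_{n-1}$. Choose $v$ with independent vertices $b_i$. Then $f=\rho v$ lies in $\bd_A(b_{[n-1]})$, and its vertices $\rho b_i$ are independent. By Lemma~\ref{inflation}, $G_A(f)=0$.

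Conversely, suppose that $\Gal_A(\cH)=0$. Let $p\in S(A)$ be the type of any vertex, and form $U$ and $S$ as in Section~3. We define $\rho:U\to X$ in degrees at most $n-1$. In degree $0$, send a simplex to its point. In degree $k\ge1$, a fixed coordinate of the frame $e_{[k]}$ lists the simplices of $X_k$ whose vertices are the points of $u$. Let $\rho u$ be the first of them with boundary $\rho(du)$. Then $c(u)=\eps(\rho(du))$ is a continuous $n$-cocycle on $S$.

\emph{Step 1: on $\Sg_n$, the value of $c$ depends only on the types of the faces.} Suppose that $u$ and $u'$ have independent points, and that their corresponding faces have the same types. By $n$-uniqueness over the closure of the last point, we may assume that $d_iu=d_iu'$ for $i<n$. Then $d_nu$ and $d_nu'$ have the same type and the same boundary. So they are conjugate over $\bd_A(a_{[n-1]})$, where the $a_i$ are their points. Since $\Gal_A(\cH)=0$, we get $\rho d_nu=\rho d_nu'$, and hence $c(u)=c(u')$.

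\emph{Step 2: $c$ is a continuous coboundary on $\Sg$.} Let $Y$ be the part of $\Sg$ in degrees at most $n-1$. By Lemma~\ref{link} with $m=-1$, the complex $Y^+$ is full and $\Sg_n\to Y^+_n$ is onto. By Step~1, $c$ descends to a continuous function $c'$ on $Y_n^+$.

The map $\Sg_{n+1}\to Y^+_{n+1}$ is also onto. Given $y\in Y^+_{n+1}$, lift $d_1y,\dots,d_{n+1}y$ to $\Sg_n$. The lifts form an element of $\Bd_nL^0$, so by Lemma~\ref{link} they are faces of an element of $\Sg_{n+1}$. This element maps to $y$, because every $(n-1)$-dimensional face of $y$ lies in some $d_iy$ with $i\ge1$. Hence $c'$ is a cocycle, and Lemma~\ref{acyclic}(2) applies.

\emph{Step 3.} By Proposition~\ref{extension}, $c=\delta\beta$ on $S$ for some continuous $\beta$. Replace $\rho$ by $\rho-\beta$ in degree $n-1$. By (P1), $\rho$ now sends all of $\Bd_nU$ into $Q$. It uses finitely many coordinates of the frames. By compactness, as in the proof of Theorem~\ref{local}, the same formulas define a map on some $V^D$ which eliminates $\cH$.
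\end{proof}

\begin{corollary}\label{equivalence}
For a stable theory $T$ and $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $T$ has $(\le n+1)$-uniqueness;
\item for $2\le k\le n$, every $A=\acl(A)$ and every finite abelian $G$, each $A$-definable locally finite $k$-ary $G$-polygroupoid is eliminable over $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{galois} and Theorem~\ref{elimination} show that (1) implies (2). If (1) fails, take the least $k$ such that $(k+1)$-uniqueness fails over some $A$. Then $2\le k\le n$, and the $k$-ary polygroupoid of Theorem~\ref{main} is not eliminable, by Theorem~\ref{elimination}.
\end{proof}

\section{An expansion with amalgamation over all sets}

Let $T'\supseteq T$ be a complete theory with additional sorts. The \emph{$T$-part} of a model of $T'$ is its reduct to the sorts and language of $T$. We say that $T$ is \emph{fully embedded} in $T'$ if $T'$ induces no new $\emptyset$-definable relations on the $T$-part, and the $T$-part is stably embedded.

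\begin{theorem}\label{expansion}
Every complete stable theory $T$ has a canonical complete expansion $T^*$ by additional sorts such that:
\begin{enumerate}
\item $T$ is fully embedded in $T^*$, and every model of $T^*$ is algebraic over its $T$-part;
\item every model $M$ of $T$ is the $T$-part of a model of $T^*$, which is unique up to isomorphism over $M$;
\item $|T^*|=|T|$ and $T^*$ is stable; if $T$ is $\lambda$-stable with $\lambda\ge|T|$, then so is $T^*$;
\item $T^*$ eliminates imaginaries, and has $n$-existence and $n$-uniqueness over every algebraically closed set, for every $n$.
\end{enumerate}
\end{theorem}

A \emph{family} consists of a $\emptyset$-definable complex $X$ ending in degree $n-1$, with $X_{-1}$ an arbitrary $\emptyset$-definable set, together with a $\emptyset$-definable action of $G=\Z/\ell\Z$ and a $\emptyset$-definable function $\eps$. We require that the part over each $b\in X_{-1}$ is a locally finite $n$-ary $G$-polygroupoid. All $n\ge2$ and all primes $\ell$ are allowed.

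\begin{definition}
Fix a family and a model $M$, and write $X$ for $X(M)$. Let $E\to X_{n-2}$ be a surjection, with $G$ acting freely and transitively on each fiber. Let $\widetilde X$ be the complex $(X_{-1},\dots,X_{n-3},E)$ with the induced face maps. A \emph{cone} is such an $E$ together with a map $\kappa:\Bd_{n-1}\widetilde X\to X_{n-1}$ satisfying:
\begin{enumerate}
\item[(C1)] the boundary of $\kappa(e_0,\dots,e_{n-1})$ is the image of $(e_0,\dots,e_{n-1})$;
\item[(C2)] $\kappa(e_0+g_0,\dots,e_{n-1}+g_{n-1})=\kappa(e_0,\dots,e_{n-1})+\sum_i(-1)^ig_i$;
\item[(C3)] $(\kappa y_0,\dots,\kappa y_n)\in Q$ for every $(y_0,\dots,y_n)\in\widetilde X^+_n$.
\end{enumerate}
\end{definition}

These conditions are first-order. For $n=2$, a cone adjoins a new object to each groupoid in the family, and $E$ is the set of arrows from the new objects to the old ones.

\begin{lemma}\label{cones}
Each family has a cone in each model $M$, unique up to isomorphism over $M$. If $M\prec N$ and $E$ is a cone in $N$, then the part of $E$ over $M$ is a cone in $M$, and each of its automorphisms over $M$ extends to an automorphism of $E$ over $N$.
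\end{lemma}

\begin{proof}
Let $W=(X_{-1},\dots,X_{n-2})^+$, computed in $M$. This is a full complex. Choosing an element in each fiber identifies $E$ with $X_{n-2}\times G$. The maps satisfying (C1) and (C2) are then exactly those of the form
\[
\kappa\big((x_0,g_0),\dots,(x_{n-1},g_{n-1})\big)=\xi(x_0,\dots,x_{n-1})+\sum_i(-1)^ig_i,
\]
where $\xi:W_{n-1}\to X_{n-1}$ is a section of $d$.

Put $\eps_\xi(w)=\eps(\xi d_0w,\dots,\xi d_nw)$ for $w\in W_n$. In (C3) the group elements cancel in pairs, so (C3) says that $\eps_\xi=0$. Now $\eps_\xi$ is a cocycle by (P2), and $\eps_{\xi+\beta}=\eps_\xi+\delta\beta$ by (P1). By Lemma~\ref{acyclic}(1), some $\xi$ has $\eps_\xi=0$. Two such sections differ by a cocycle, and hence by $\delta\gamma$ for some $\gamma:X_{n-2}\to G$. Translating the fibers of $E$ by $\gamma$ gives an isomorphism between the two cones.

In particular, the automorphisms of a cone over $M$ are the translations by $(n-2)$-cocycles on $W$. By Lemma~\ref{acyclic}(1), such a cocycle is $\delta\eta$ for some $\eta:X_{n-3}(M)\to G$. Extend $\eta$ by zero to $X_{n-3}(N)$. Translation by its coboundary is the required automorphism over $N$.
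\end{proof}

Let $T'$ be the theory, in a language $\cL'$, of a model of $T$ together with a cone for every family. Each cone occupies its own sort.

\begin{lemma}\label{step}
The theory $T'$ is complete, and it satisfies (1), (2) and (3) of Theorem~\ref{expansion} in place of $T^*$.
\end{lemma}

\begin{proof}
There are at most $|T|$ families, and each new element lies in a finite fiber over an old one. Statement (2) follows from Lemma~\ref{cones}.

Take two models of $T'$, and tuples from their $T$-parts with the same $\cL$-type. Pass to special elementary extensions of the same large cardinality. Their $T$-parts, with these tuples named, are isomorphic, and by (2) the isomorphism lifts. So $T'$ is complete, and the $\cL$-type of a tuple from the $T$-part determines its $\cL'$-type. By compactness there are no new $\emptyset$-definable relations on the $T$-part.

Next let $M'\prec\C'$, where $\C'$ is a monster model of $T'$, and let $M$ and $\C$ be the $T$-parts. Suppose that $x,y\in\C$ have the same $\cL$-type over $M$. Then some $\sigma\in\Aut(\C'/M)$ sends $x$ to $y$. It maps $M'$ onto itself, since $M'$ consists of $M$ and the full fibers over $M$. By Lemma~\ref{cones}, applied to each cone separately, $\sigma|M'$ extends to some $\theta\in\Aut(\C'/\C)$. Then $\theta^{-1}\sigma$ fixes $M'$ and sends $x$ to $y$.

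So the $\cL$-type of $x$ over $M$ determines its $\cL'$-type over $M'$. The elements in the fiber above $x$ have finitely many types over $M'x$. Counting $1$-types now gives (3). Finally, since $T'$ is stable, types over $M$ are definable over $M$. This gives stable embeddedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}]
Put $T_0=T^{eq}$, $T_{i+1}=(T_i')^{eq}$ and $T^*=\bigcup_{i<\omega}T_i$. No choices are involved. Every formula of $T^*$ belongs to some $T_i$. It follows from Lemma~\ref{step} that $T^*$ is complete, that it eliminates imaginaries, and that each $T_i$ is fully embedded in it. Statements (1) and (2) follow by composing the steps. By full embeddedness, the type over a model $M^*$ of an element in a sort of $T_i$ is determined by its $T_i$-type over the $T_i$-part of $M^*$. This gives (3).

For (4), it suffices by Fact~\ref{existence} to prove the uniqueness properties. Suppose that one fails, and let $n\ge2$ be least such that $T^*$ fails $(n+1)$-uniqueness over some algebraically closed $A$. Apply Theorem~\ref{main} in $T^*$ to obtain $\cH=(X,\eps)$ with $\Gal_A(\cH)\ne0$.

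The polygroupoid $\cH$ is defined by finitely many formulas of some $T_i$, with a finite parameter $b\in A$. By compactness, its finite fibers have bounded size. It is a first-order condition on $b'$ that the same formulas, with parameter $b'$, define a polygroupoid satisfying the same bound. So $\cH$ is a member of a family of $T_i$. Let $(E,\kappa)$ be the cone of this family in $T_{i+1}$.

Take $f\in X_{n-1}$ with vertices $a_0,\dots,a_{n-1}$ independent over $A$, and choose $e_j\in E$ above $d_jf$. Each $e_j$ is algebraic over $A$ and the vertices other than $a_j$. Hence $\kappa(e_0,\dots,e_{n-1})\in\bd_A(a_0,\dots,a_{n-1})$. By (C1), this element differs from $f$ by an element of $G$. So $f\in\bd_A(a_0,\dots,a_{n-1})$, contradicting $\Gal_A(\cH)\ne0$.
\end{proof}

\end{document}
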